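\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cor}{cor}

\begin{document}

\title[Galois groups of dimension two and Lyndon words]{Koszulity and Lyndon words for pro-$p$ absolute Galois groups of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

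\begin{abstract}
Let $p$ be any prime number and let $G$ be a $p$-Sylow subgroup of the absolute Galois group of a field of cohomological $p$-dimension at most $2$. We prove Positselski's Koszulity conjecture for $G$, with no finiteness assumption. We deduce that the graded group algebra of $G$ is quadratic. For $p$ odd we obtain bases, indexed by Lyndon words, of all the lower $p$-central factors $G^{(n,p)}/G^{(n+1,p)}$, and we compute $H^2(G/G^{(n,p)},\Z/p)$. The same results hold for the maximal pro-$p$ Galois groups of function fields of curves over perfect pseudo algebraically closed fields containing a root of unity of order $p$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper $p$ is a prime number. Given a pro-$p$ group $G$, we write $H^i(G)=H^i(G,\F_p)$. We denote its lower central filtration by $G^{(n,0)}$ and its \textbf{lower $p$-central filtration} by $G^{(n,p)}$, so that
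\[
G^{(1,p)}=G,\qquad G^{(n+1,p)}=(G^{(n,p)})^p[G,G^{(n,p)}].
\]
Let $G^{[n,p]}=G/G^{(n,p)}$.

For a free group $S$ on a totally ordered basis $X$, Efrat \cite{Efr17} constructed a basis of $H^2(S^{[n,p]})$ indexed by the Lyndon words $w$ of length $|w|\le n$. It pairs triangularly with the powers $\tau_w^{p^{n-|w|}}$, where $\tau_w$ is the iterated commutator attached to $w$. He suggested going on to absolute Galois groups. The free pro-$p$ groups are exactly the pro-$p$ absolute Galois groups of cohomological dimension $\le1$. Here we treat those of dimension $2$.

Once there are relations, one must rule out that a cancellation among their initial forms produces a new relation further down the filtration. This is governed by \textbf{Positselski's conjecture} (\cite{PV}, \cite{Pos}): if a field $F$ contains a root of unity of order $p$, then $A=H^\bullet(G_F,\F_p)$ is a \textbf{Koszul algebra}, that is, $\Tor_i^A(\F_p,\F_p)$ is concentrated in degree $i$ for all $i$. Positselski proved this for local and global fields \cite{Pos}. Min\'a\v c, Pasini, Quadrelli and T\^an proved it for groups of elementary type \cite{MPQT}. By Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture \cite{Pst}, it therefore holds whenever the maximal pro-$p$ Galois group $G_F(p)$ is finitely generated.

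To state our result, choose a minimal system of generators $X$ of $G$ converging to $1$, and well-order it. Let $\chi_x$, $x\in X$, be the dual basis of $H^1(G)$, and identify a word $(x_1\cdots x_s)$ with $\chi_{x_1}\otimes\cdots\otimes\chi_{x_s}$. A tensor in $H^1(G)^{\otimes s}$ is \textbf{integrable} if it is annihilated by the cup product in each pair of adjacent positions. A word is \textbf{standard} if it is the lexicographically largest word occurring in some nonzero integrable tensor. When $G$ is free, all words are standard.

\begin{mainthm}
Let $G$ be either
\begin{enumerate}
\item[(i)] a $p$-Sylow subgroup of $G_K$, where $K$ is a field with $\cd_p K\le2$; or
\item[(ii)] the group $G_F(p)$, where $F$ is a function field in one variable over a perfect pseudo algebraically closed field containing a root of unity of order $p$.
\end{enumerate}
Let $A=H^\bullet(G)$. Then:
\begin{enumerate}
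\item[(a)] $A$ is Koszul. Moreover, it is universally Koszul: its quotient by any ideal generated in degree $1$ has a linear free resolution.
\item[(b)] The graded algebra of $\F_p[[G]]$, with respect to the closed powers of the augmentation ideal, is the quadratic dual of $A$.
\item[(c)] Let $p$ be odd. The cosets of $\tau_w^{p^{n-|w|}}$, where $w$ is a standard Lyndon word of length $\le n$, form a topological $\F_p$-basis of $G^{(n,p)}/G^{(n+1,p)}$. For $n\ge2$ there is an exact sequence
\[
0\to\bigoplus_w\F_p\to H^2(G^{[n,p]})\xrightarrow{\ \inf\ }H^2(G)\to0,
\]
with $w$ ranging over the same words.
\item[(d)] If $G^{\rm ab}$ is torsion-free, then the cosets of $\tau_w$, where $w$ is a standard Lyndon word of length $n$, form a topological $\Z_p$-basis of $G^{(n,0)}/G^{(n+1,0)}$.
\end{enumerate}
\end{mainthm}

Case (i) includes the Sylow subgroups for function fields of surfaces over algebraically closed fields, and of curves over $\mathbb{Q}^{\rm ab}$. These groups have infinitely many generators and relations. By Kummer theory, the assumption in (d) holds when the field contains roots of unity of every $p$-power order. We also show that, for $p$ odd and residue characteristic $\ne p$, the canonical quotients of a henselization embed in those of $G$ (Theorem \ref{valuations}).

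This falls short of the full conjecture. We do not treat Sylow subgroups of dimension $\ge3$, and we do not know how to descend Koszulity from a Sylow subgroup of $G_K$ to $G_K$ itself.

The proof runs as follows. In \S2 we show that for \emph{every} $a\in H^1(G)$, the group $H^2(G)$ is spanned by the cup products $bc$ with $ab=0$. In \S3 we use this to prolong integrable tensors by one letter, which gives (a). In \S4 the dual statement lets us compute several graded algebras of $G$. We pass to Lie algebras in \S5 and to Lyndon words in \S6.

The arithmetic input consists of the Merkurjev--Suslin theorem \cite{MS}, a lemma of Bass and Tate \cite{BT}, and Efrat's Hasse principle \cite{Efr01}. The induction on colon ideals in \S3 is the usual method for universal Koszulity; see Conca \cite{Con}, and \cite{MPPT} for its use in Galois cohomology. Sections 4 and 5 adapt to infinite rank the theory of strongly free sequences of Anick \cite{Ani} and Labute \cite{Lab}. Standard Lyndon words are due to Lalonde and Ram \cite{LR}.

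\section{Norms and symbols}
Let $A=\bigoplus_{n\ge0}A_n$ be a graded-commutative $\F_p$-algebra with $A_0=\F_p$. The $A_n$ may be infinite-dimensional. For $a\in A_1$ we set $a^\perp=\{b\in A_1\mid ab=0\}$. A product of subspaces means the linear span of the products.

\begin{defin}
We call $A$ \textbf{abundant} if $A_n=0$ for $n\ge3$, and $A_1\cdot a^\perp=A_2$ for every $a\in A_1$.
\end{defin}

Taking $a=0$, we see that an abundant algebra is generated in degree $1$. Its nonzero graded quotients are again abundant.

Let $F$ be a field containing a fixed root of unity of order $p$. We write $(a)$ for the Kummer class of $a\in F^\times$, and $(a,b)=(a)\cup(b)$. The Merkurjev--Suslin theorem \cite{MS} says that $H^2(G_F)$ is the quotient of $H^1(G_F)^{\otimes2}$ by the span of the tensors $(a)\otimes(1-a)$.

Suppose that $\cd_pF\le2$. The maximal $p$-extension $F(p)$ has trivial $H^1$, hence trivial $H^2$, and hence trivial mod $p$ cohomology in all positive degrees. The Hochschild--Serre spectral sequence therefore identifies $H^\bullet(G_F(p))$ with $H^\bullet(G_F)$.

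For $E=F(\sqrt[p]{a})$ and $z\in E^\times$, the projection formula gives
\begin{equation}\label{norm}
(a,N_{E/F}z)=0.
\end{equation}

\begin{prop}\label{sylow}
If $G$ is as in {\rm(i)}, then $H^\bullet(G)$ is abundant.
\end{prop}
\begin{proof}
Let $F$ be the fixed field of $G$. Then $G_F=G$ and $\cd G\le2$. In characteristic $p$ one has $H^2(G)=0$, and there is nothing to prove. Otherwise, every finite extension of $F$ has $p$-power degree, so $F$ contains a root of unity of order $p$.

Let $a\in F^\times$. The case $(a)=0$ is contained in the Merkurjev--Suslin theorem. So assume that $E=F(\theta)$, where $\theta^p=a$, has degree $p$ over $F$.

We recall the argument of Bass and Tate. Polynomials of degree $<p$ split over $F$, so $E^\times$ is generated by $F^\times$ and the elements $\theta-c$ with $c\in F$. One has $(\theta-c,\theta-c)=(-1,\theta-c)$. For $c\ne d$ the Steinberg relation gives
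\[
\Bigl(\frac{\theta-c}{d-c},\frac{\theta-d}{c-d}\Bigr)=0.
\]
Expanding, we see that every symbol over $E$ is a sum of symbols $(f,z)$ with $f\in F^\times$ and $z\in E^\times$. These therefore span $H^2(G_E)$.

Let $M$ be the kernel of the augmentation $\F_p[G/G_E]\to\F_p$. As $H^3(G,M)=0$, Shapiro's lemma shows that $\Cor\colon H^2(G_E)\to H^2(G)$ is surjective. Hence the elements $\Cor(f,z)=(f,N_{E/F}z)$ span $H^2(G)$. We conclude by (\ref{norm}).
\end{proof}

\begin{prop}\label{pac}
If $G$ is as in {\rm(ii)}, then $H^\bullet(G)$ is abundant.
\end{prop}
\begin{proof}
The field of constants $K$ has projective absolute Galois group, so $\cd_pF\le2$. Let $v$ range over the places of $F/K$, and let $F_v$ be the completion. By Efrat's Hasse principle \cite{Efr01}, the map $\Br(F)\to\prod_v\Br(F_v)$ is injective on the $p$-torsion. This applies to every finite extension of $F$ as well.

Let $\omega\in H^2(G_F)$ and $a\in F^\times$. As before we may assume that $E=F(\theta)$, $\theta^p=a$, has degree $p$. The residue fields have trivial Brauer groups. Hence $\omega_v=(t_v,u_v)$ for a uniformizer $t_v$ and a unit $u_v$, and the set $\Sigma$ of places with $\omega_v\ne0$ is finite.

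For $v\in\Sigma$ we choose a norm $b_v$ from $(E\otimes_FF_v)^\times$ such that $F_v(\sqrt[p]{b_v})$ splits $\omega_v$:
\begin{itemize}
\item If $a$ is a $p$th power in $F_v$, take $b_v=t_v$.
\item If $p\nmid v(a)$, take $b_v=N_{E/F}\theta=\pm a$. The resulting extension has ramification index $p$, so it annihilates the residue of $\omega_v$.
\item In the remaining case, $E\otimes_FF_v$ is an unramified field extension. The Brauer group of the residue field is trivial, so all units are norms. Take $b_v=u_v$.
\end{itemize}
Weak approximation yields $z\in E^\times$ such that $b=N_{E/F}z$ lies in $b_v(F_v^\times)^p$ for all $v\in\Sigma$. Then $\omega$ vanishes in all completions of $F(\sqrt[p]{b})$, hence over this field. Therefore $\omega=(f,b)$ for some $f\in F^\times$, and we again use (\ref{norm}).
\end{proof}

From now on we use only that $A=H^\bullet(G)$ is abundant.

\section{Integrable tensors}
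In this section $A$ is any abundant algebra. For a subspace $B$ of $A_1$, let $(B)=B\oplus A_1B$ be the ideal it generates.

\begin{thm}\label{koszul}
For every subspace $B$ of $A_1$ and every $i\ge0$, the space $\Tor_i^A(\F_p,A/(B))$ is concentrated in degree $i$.
\end{thm}
\begin{proof}
We argue by induction on $i$, for all $B$ at once. The case $i=0$ is clear. Let $i\ge1$. Since $\Tor$ commutes with direct limits, we may assume that $\dim B<\infty$, and use a second induction on $\dim B$. For $B=0$ the module is free.

Write $B=B'\oplus\F_pa$, and let $C=\{x\in A\mid xa\in(B')\}$. This graded ideal has $C_0=0$ and $C_1\supseteq a^\perp$. By abundance, $C=(C_1)$. Multiplication by $a$ gives an exact sequence
\[
0\to A/(C_1)\to A/(B')\to A/(B)\to0,
\]
whose first map raises degrees by $1$. We obtain an exact sequence
\[
\Tor_i^A(\F_p,A/(B'))_j\to\Tor_i^A(\F_p,A/(B))_j\to\Tor_{i-1}^A(\F_p,A/(C_1))_{j-1}.
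\]
For $j\ne i$ the outer terms vanish by the two induction hypotheses.
\end{proof}

As $A/(A_1)=\F_p$, this proves part (a) of the Main Theorem.

Let $Z_n=Z_n(A)\subseteq A_1^{\otimes n}$ be the space of integrable tensors. In particular, $Z_0=\F_p$ and $Z_1=A_1$. For $n\geq1$, multiplication of the last two factors defines a map
\[
m\colon Z_n\otimes A_1\to Z_{n-1}\otimes A_2,\qquad \Ker(m)=Z_{n+1}.
\]

\begin{prop}\label{prolong}
For every $n\ge0$ and $b\in A_1$ one has
\[
m(Z_{n+1}\otimes b)=Z_n\otimes A_1b.
\]
In particular, $m$ is surjective.
\end{prop}
\begin{proof}
The inclusion $\subseteq$ and the case $n=0$ are immediate. Let $n\ge1$, $h\in Z_n$ and $c\in A_1$. The induction hypothesis, applied to the elements of $b^\perp$, gives
\[
m(Z_n\otimes b^\perp)=Z_{n-1}\otimes A_1b^\perp=Z_{n-1}\otimes A_2.
\]
So there is $g\in Z_n\otimes b^\perp$ with $m(g)=m(h\otimes c)$. Then $h'=h\otimes c-g$ lies in $Z_{n+1}$, and $m(h'\otimes b)=h\otimes cb$.
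\end{proof}

The following relative version will be used only in \S7.

\begin{prop}\label{lift}
For every subspace $B$ of $A_1$ and every $n$, the map $Z_n(A)\to Z_n(A/(B))$ is surjective.
\end{prop}
\begin{proof}
Let $K_n$ be its kernel. The kernel of the induced map on $Z_n\otimes A_2$ is then
\[
D_n=K_n\otimes A_2+Z_n\otimes A_1B.
\]
We claim that, for all $n\geq0$ and $a\in A_1$,
\begin{equation}\label{relative}
D_n\subseteq m(K_{n+1}\otimes a^\perp+Z_{n+1}\otimes B).
\end{equation}
Proposition \ref{prolong} takes care of $Z_n\otimes A_1B$. As $K_0=0$, this also settles $n=0$.

Let $n\ge1$. By abundance it remains to treat $h\otimes cb$, with $h\in K_n$, $c\in A_1$ and $b\in a^\perp$. We have $m(h\otimes c)\in D_{n-1}$. By induction it equals $m(g)$ for some $g\in K_n\otimes b^\perp+Z_n\otimes B$. Then $h'=h\otimes c-g\in K_{n+1}$, and $m(h'\otimes b)\equiv h\otimes cb$ modulo $Z_n\otimes A_1B$. This proves (\ref{relative}).

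Surjectivity is clear for $n\le1$. Assume it for $n\geq1$, and let $f\in Z_{n+1}(A/(B))$. Lift $f$ to $g\in Z_n\otimes A_1$. Then $m(g)\in D_{n-1}$, so (\ref{relative}) gives $g'\in K_n\otimes A_1+Z_n\otimes B$ with $m(g')=m(g)$. The tensor $g-g'$ is an integrable lift of $f$.
\end{proof}

\section{Power series and relations}
In this section and the next two, $G$ is any pro-$p$ group for which $A=H^\bullet(G)$ is abundant. Write $G=S/N$, where $S$ is the free pro-$p$ group on the minimal system of generators $X$, so $N\le S^{(2,p)}$. Transgression makes $N/N^p[N,S]$ dual to $A_2$. We choose relators $r_y\in N$, $y\in Y$, which converge to $1$ and are dual to a basis of $A_2$. They generate $N$ as a closed normal subgroup.

We consider three filtered coefficient rings $\cO$, with graded ring $k$ and a homogeneous element $\varpi\in k$ such that $k/\varpi=\F_p$:
\begin{enumerate}
\item[(I)] $\cO=\Z_p$ with the $p$-adic filtration, $k=\F_p[\pi]$, and $\varpi=\pi$.
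\item[(II)] $\cO=\Z_p$ with the trivial filtration, $k=\Z_p$, and $\varpi=p$.
\item[(III)] $\cO=\F_p$ with the trivial filtration, $k=\F_p$, and $\varpi=0$.
\end{enumerate}
In case (II) we assume that $G^{\rm ab}$ is torsion-free. The surjection $S^{\rm ab}\to G^{\rm ab}$, being bijective modulo $p$, is then bijective. Hence $N\le[S,S]$.

The Magnus map $x\mapsto1+x$ identifies $\cO[[S]]$ with the profinite ring $\cP=\cO\langle\langle X\rangle\rangle$ of all power series $\sum_wf_ww$; see \cite[\S3]{Efr17}. Let $\cP_n$ consist of the series in which every $f_w$ has filtration $\ge n-|w|$. Set $T=\gr\cP$. Each component $T_n$ is a profinite group, and ideals of $T$ are understood to be closed in each degree. We give $R=\cO[[G]]$ the quotient filtration $R_n$. It is separated, by compactness.

In all three cases $r_y-1\in\cP_2$. Let $\rho_y$ be its class in $T_2$, let $J$ be the ideal generated by the $\rho_y$, and let $U=T/J$. There is a natural surjection $U\to\gr R$.

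A series without constant term has a unique expression $\sum_xf_xx$. Writing $r_y-1=\sum_xr_{y,x}x$, we obtain a sequence of left $R$-modules
\begin{equation}\label{R}
R^Y\xrightarrow{\ \partial_2\ }R^X\xrightarrow{\ \partial_1\ }R\to\cO\to0.
\end{equation}
Here the powers are direct products, and
\[
\partial_2\bigl((z_y)_y\bigr)=\Bigl(\sum_yz_yr_{y,x}\Bigr)_x,\qquad
\partial_1\bigl((v_x)_x\bigr)=\sum_xv_xx.
\]
The sequence is exact. Indeed, the closed ideal $\cJ=\Ker(\cP\to R)$ consists of the sums $\sum_xj_xx+\sum_yz_y(r_y-1)$ with $j_x\in\cJ$ and $z_y\in\cP$, and one compares the coefficients of each $x$ on the right. The same argument with the $\rho_y$ gives an exact sequence
\begin{equation}\label{U}
U^Y\xrightarrow{\ \partial_2\ }U^X\xrightarrow{\ \partial_1\ }U\to k\to0.
\end{equation}
Here products are taken degreewise, and $\partial_1,\partial_2$ raise degrees by $1$.

\begin{lem}\label{dual}
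The group $(U/\varpi U)_n$ is Pontryagin dual to $Z_n$. The map $\partial_2$ of {\rm(\ref{U})} is injective modulo $\varpi$.
\end{lem}
\begin{proof}
The group $(T/\varpi T)_n=\F_p^{X^n}$ is dual to $A_1^{\otimes n}$. Up to a fixed sign, the coefficient of $(xx')$ in $r_y-1$ is, modulo $p$, the value of $\chi_x\cup\chi_{x'}$ on $r_y$. This is the classical duality between relations and cup products; for arbitrary $X$ it follows from \cite[\S\S7--8]{Efr17} and the functoriality of transgression.

Thus the reductions of the $\rho_y$ are, up to sign, the coordinates of the multiplication map $A_1\otimes A_1\to A_2$. Consequently, the annihilator of the image of $J_n$ is $Z_n$. Moreover, the dual of
\[
\partial_2\colon(U/\varpi U)_n^Y\to(U/\varpi U)_{n+1}^X
\]
is $\pm m\colon Z_{n+1}\otimes A_1\to Z_n\otimes A_2$. It is surjective by Proposition \ref{prolong}.
\end{proof}

\begin{lem}\label{regular}
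In cases {\rm(I)} and {\rm(II)}, multiplication by $\varpi$ is injective on $U$. In all cases, $\partial_2\colon U^Y\to U^X$ is injective.
\end{lem}
\begin{proof}
Case (III) is Lemma \ref{dual}. In the other cases, let $u\in U_n$ satisfy $\varpi u=0$. We show by induction on $n$ that $u=0$.

As $k$ is a domain, $u$ maps to $0$ in $k$. This settles $n=0$, and for $n\ge1$ it gives $u=\partial_1v$ with $v\in U_{n-1}^X$. By exactness, $\varpi v=\partial_2z$ for some homogeneous $z$. Lemma \ref{dual} gives $z=\varpi z'$. Then $\varpi(v-\partial_2z')=0$, so $v=\partial_2z'$ by induction. Hence $u=0$.

Next let $z$ be homogeneous with $\partial_2z=0$. Then $z=\varpi z'$, and $\partial_2z'=0$ by the first part. Repeating this, we find that $z$ is divisible by every power of $\varpi$. So $z=0$.
\end{proof}

\begin{thm}\label{graded}
The map $U\to\gr R$ is an isomorphism.
\end{thm}
\begin{proof}
It is bijective in degrees $\le1$, because $\cJ\subseteq\cP_2$. Let $n\ge2$, assume bijectivity in degrees $<n$, and let $u\in U_n$ be in the kernel.

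The image of $u$ in $k$ is $0$, so $u=\partial_1v$ with $v\in U_{n-1}^X=(\gr_{n-1}R)^X$. Lift $v$ to $\tilde v\in R_{n-1}^X$. The element $\partial_1\tilde v$ lies in $R_{n+1}$ and has augmentation $0$. It is therefore represented by a series in $\cP_{n+1}$ without constant term, so it belongs to $\partial_1(R_n^X)$. After changing $\tilde v$ by an element of $R_n^X$ we may assume that $\partial_1\tilde v=0$. By (\ref{R}), $\tilde v=\partial_2\tilde z$ for some $\tilde z\in R^Y$.

Suppose that $\tilde z\in R_j^Y\setminus R_{j+1}^Y$ with $j<n-2$. By Lemma \ref{regular} and the induction hypothesis, $\partial_2\tilde z$ has a nonzero class in $(\gr_{j+1}R)^X$. This contradicts $\tilde v\in R_{n-1}^X$. Hence $\tilde z\in R_{n-2}^Y$. Its class $z\in U_{n-2}^Y$ satisfies $\partial_2z=v$, and therefore $u=0$.
\end{proof}

In case (III), Lemma \ref{dual} says that $U$ is the quadratic dual of $A$. This proves part (b) of the Main Theorem.

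\section{The graded Lie algebras}
In this section and the next we are either in case (I) with $p$ odd, or in case (II). We filter $S$ and $G$ by the lower $p$-central filtration in the first case, and by the lower central filtration in the second.

For a Lyndon word $w$, let $P_w$ be the Lie polynomial given by its standard bracketing, and let $\tau_w\in S$ be the corresponding group commutator. We use the following facts from \cite[\S\S4--5]{Efr17}:
\begin{enumerate}
\item[(1)] The $n$th term of the filtration of $S$ is $S\cap(1+\cP_n)$.
\item[(2)] The series $\tau_w-1-P_w$ involves only words of length $>|w|$. The polynomial $P_w-w$ involves only words of length $|w|$ which are larger than $w$.
\item[(3)] The group $\gr_nS$ is topologically generated by the $\tau_w^{p^{n-|w|}}$ with $|w|\le n$ in case (I), and by the $\tau_w$ with $|w|=n$ in case (II).
\end{enumerate}

By (1), the map $\sigma\mapsto\sigma-1$ embeds $\gr S$ in $T$ as a graded Lie ring. In case (I), as $p$ is odd, one has $(1+f)^p\equiv1+pf\pmod{\cP_{j+2}}$ for $f\in\cP_j$, $j\geq1$. Thus $p$th powers correspond to multiplication by $\pi$.

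By (2) and (3), the image of $\gr S$ is the closed $k$-span $\cL$ of the $P_w$. For a finite subset $X_0$ of $X$, setting the other letters equal to $0$ maps $\cL$ onto the free Lie $k$-algebra on $X_0$. In each degree, $\cL$ is the inverse limit of these algebras. Let $\cI$ be the closed Lie ideal of $\cL$ generated by the $\rho_y$.

\begin{thm}\label{lie}
One has $\gr G=\cL/\cI$, and the map $\gr G\to U$ is injective. In particular, multiplication by $\varpi$ is injective on $\gr G$.
\end{thm}
\begin{proof}
Let $\mathcal N=\Ker(\gr S\to\gr G)$. It is a closed Lie ideal over $k$ containing the $\rho_y$. Together with Theorem \ref{graded}, this gives
\[
\cI\subseteq\mathcal N\subseteq\cL\cap J.
\]
Let $f\in\cL\cap J$ be homogeneous, and let $X_0\subseteq X$ be finite. The projection of $f$ to $k\langle X_0\rangle$ is a Lie polynomial in the associative ideal generated by the projections of the $\rho_y$.

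Now $k$ is a principal ideal domain. By Lazard's form of the Birkhoff--Witt theorem, every Lie $k$-algebra embeds in its enveloping algebra (see \cite{Hig}). Hence the projection of $f$ already lies in the Lie ideal generated by the projections of the $\rho_y$. Since $X_0$ is arbitrary and $\cI$ is closed, $f\in\cI$. So both inclusions are equalities.
\end{proof}

\section{Standard Lyndon words}
Let $L=\gr G/\varpi\gr G$. By Theorem \ref{lie}, it is the graded profinite Lie $\F_p$-algebra with generators $X$, whose defining relations are the reductions of the $\rho_y$.

\begin{prop}\label{lyndon}
The images of the $P_w$, where $w$ is a standard Lyndon word of length $s$, form a topological basis of $L_s$.
\end{prop}
\begin{proof}
We first recall the argument of \cite{LR} for a finite subset $X_0$ of $X$. Let $L^0$ be the quotient of $L$ by the letters outside $X_0$, and let $U^0$ be its enveloping algebra. By Lemma \ref{dual}, $U^0_s$ is dual to the space $Z^0_s$ of integrable tensors in the letters of $X_0$.

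Call a word on $X_0$ \emph{reduced} if its image in $U^0$ is not a linear combination of larger words of the same length. The reduced words form a basis of $U^0$. Those of length $s$ are exactly the largest words of the nonzero elements of $Z_s^0$. Every factor of a reduced word is reduced.

Let $W$ be the set of Lyndon words $w$ on $X_0$ such that the image of $P_w$ in $L^0$ is not a linear combination of the $P_{w'}$ with $|w'|=|w|$ and $w'>w$. The $P_w$ with $w\in W$ form a basis of $L^0$. By the triangularity in (2), a Lyndon word outside $W$ is not reduced.

Every word is uniquely a non-increasing product of Lyndon words. For a reduced word, all these factors lie in $W$. By the Poincar\'e--Birkhoff--Witt theorem, the number of non-increasing products of elements of $W$ of total length $s$ is $\dim U^0_s$. This is also the number of reduced words of length $s$, so all such products are reduced. In particular, $W$ is the set of reduced Lyndon words.

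We now let $X_0$ vary. A nonzero continuous functional $f$ on $L_s$ factors through some $L^0_s$. So $f(P_w)\ne0$ for only finitely many Lyndon words $w$; call the largest one the \emph{leading word} of $f$. The leading words of the functionals on $L_s^0$ are the elements of $W$ of length $s$. As $Z_s$ is the union of the spaces $Z_s^0$, the leading words of the functionals on $L_s$ are precisely the standard Lyndon words of length $s$.

Hence the map
\[
L_s^\vee\to\bigoplus_w\F_p,\qquad f\mapsto\bigl(f(P_w)\bigr)_w,
\]
where $w$ ranges over the latter words, is injective. The lexicographic order on $X^s$ is a well-order, so induction on the largest nonzero coordinate shows that it is surjective. The proposition is the dual statement.
\end{proof}

\begin{proof}[Proof of parts {\rm(c)} and {\rm(d)} of the Main Theorem]
In case (I), consider the filtration
\[
0\subseteq\pi^{n-1}\gr_1G\subseteq\pi^{n-2}\gr_2G\subseteq\cdots\subseteq\gr_nG.
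\]
Multiplication by $\pi$ is injective (Theorem \ref{lie}), so the successive quotients are $L_1,\ldots,L_n$. The coset of $\tau_w^{p^{n-|w|}}$ is $\pi^{n-|w|}P_w$. Proposition \ref{lyndon} now gives the basis in (c).

For $n\ge2$, the five-term sequence identifies the kernel of the inflation $H^2(G^{[n,p]})\to H^2(G)$ with $(G^{(n,p)}/G^{(n+1,p)})^\vee=\bigoplus_w\F_p$. Inflation is bijective on $H^1$, and cup products span $H^2(G)$. It is therefore surjective on $H^2$.

In case (II), $\gr_nG$ is a torsion-free abelian pro-$p$ group, by Theorem \ref{lie}. Its reduction modulo $p$ has the basis of Proposition \ref{lyndon}. Nakayama's lemma gives (d).
\end{proof}

\section{Valuations}
The next result is a Grunwald-type statement which preserves the level in the lower $p$-central filtration.

\begin{thm}\label{valuations}
Let $p$ be odd. Let $F$ be either a field with pro-$p$ absolute Galois group of dimension $\le2$, or a field as in {\rm(ii)}. Let $F'$ be a henselization of $F$ at a valuation $v$, of any rank, with residue characteristic $\ne p$. Then for every $n$ the homomorphism
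\[
G_{F'}(p)^{[n,p]}\to G_F(p)^{[n,p]}
\]
is injective.
\end{thm}
\begin{proof}
Let $A,A'$ be the cohomology algebras of $G=G_F(p)$ and $G'=G_{F'}(p)$. The extension $F'/F$ is immediate, and the principal units of $F'$ are $p$th powers. Hence $A_1\to A'_1$ is surjective. Let $B$ be its kernel.

Let $a\in F'\setminus\{0,1\}$. If $v(1-a)\le0$, choose $a_0\in F$ such that $a_0/a$ is a principal unit. Then $(1-a_0)/(1-a)$ is a principal unit too. If $v(1-a)>0$, do the same with $1-a$ in place of $a$. Thus every Steinberg tensor over $F'$ comes from one over $F$. By the Merkurjev--Suslin theorem and $\cd_pF'\le2$, we get $A'=A/(B)$. In particular, $A'$ is abundant.

Let $U',U$ be the algebras of \S4 for $G',G$, in case (I). Theorem \ref{graded} provides a map $U'\to U$. Modulo $\pi$ it is dual to the maps $Z_s(A)\to Z_s(A')$, so it is injective modulo $\pi$ by Proposition \ref{lift}. As $U$ has no $\pi$-torsion, induction on the degree shows that $U'\to U$ is injective. By Theorem \ref{lie}, so is $\gr G'\to\gr G$, and the assertion follows.
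\end{proof}

\section{Example: The case $n=2$}
Let $p$ be odd. All words of length $1$ are standard. A Lyndon word $(xx')$, where $x<x'$, is standard exactly when $\chi_x\cup\chi_{x'}$ is a linear combination of lexicographically earlier cup products. By anticommutativity, the cup products attached to the non-standard Lyndon words of length $2$ form a basis of $H^2(G)$.

The Main Theorem says that $G^{(2,p)}/G^{(3,p)}$ has a basis consisting of the powers $x^p$ and the commutators $[x,x']$ with $(xx')$ a standard Lyndon word. In the exact sequence of (c), the standard words account for the kernel, and the non-standard ones for $H^2(G)$. Together they recover the indexing of $H^2(G^{[2,p]})=H^2(S^{[2,p]})$ by all Lyndon words of length $\le2$, as in \cite{Efr17}.

\begin{thebibliography}{MPQT}
\bibitem[Ani]{Ani} D. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.
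\bibitem[BT]{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, in: Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.
\bibitem[Con]{Con} A. Conca, \emph{Universally Koszul algebras}, Math. Ann. \textbf{317} (2000), 329--346.
\bibitem[Efr01]{Efr01} I. Efrat, \emph{A Hasse principle for function fields over PAC fields}, Israel J. Math. \textbf{122} (2001), 43--60.
\bibitem[Efr17]{Efr17} I. Efrat, \emph{The cohomology of canonical quotients of free groups and Lyndon words}, Doc. Math. \textbf{22} (2017), 973--997.
\bibitem[Hig]{Hig} P. J. Higgins, \emph{Baer invariants and the Birkhoff--Witt theorem}, J. Algebra \textbf{11} (1969), 469--482.
\bibitem[Lab]{Lab} J. Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb{Q}$}, J. reine angew. Math. \textbf{596} (2006), 155--182.
\bibitem[LR]{LR} P. Lalonde and A. Ram, \emph{Standard Lyndon bases of Lie algebras and enveloping algebras}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1821--1830.
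\bibitem[MS]{MS} A. S. Merkurjev and A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.
\bibitem[MPPT]{MPPT} J. Min\'a\v c, M. Palaisti, F. W. Pasini and N. D. T\^an, \emph{Enhanced Koszul properties in Galois cohomology}, Res. Math. Sci. \textbf{7} (2020).
\bibitem[MPQT]{MPQT} J. Min\'a\v c, F. W. Pasini, C. Quadrelli and N. D. T\^an, \emph{Koszul algebras and quadratic duals in Galois cohomology}, Adv. Math. \textbf{380} (2021).
\bibitem[Pos]{Pos} L. Positselski, \emph{Galois cohomology of a number field is Koszul}, J. Number Theory \textbf{145} (2014), 126--152.
\bibitem[PV]{PV} L. Positselski and A. Vishik, \emph{Koszul duality and Galois cohomology}, Math. Res. Lett. \textbf{2} (1995), 771--781.
\bibitem[Pst]{Pst} P. Pstr\k{a}gowski, \emph{The Elementary Type Conjecture is true}, arXiv:2612.34634 (2026).
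\end{thebibliography}

\end{document}
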